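\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bF}{\mathbb F}
\newcommand{\del}{\setminus}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\SAG}{AG^{\star}}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}

\title[$I_4$-free and triangle-free binary matroids]{A short proof of the structure theorem for $I_4$-free and triangle-free binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson and Nomoto determined the simple binary matroids that have neither a triangle nor an independent flat of rank $4$.

We give a short, self-contained proof of their theorem. Both of its outcomes are read off from the cosets of a largest affine subspace contained in the ground set.
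\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Nelson and Nomoto [\ref{nn}] that describes all $I_4$-free and triangle-free binary matroids. We begin with the terminology needed to state it, which is theirs.

By a \emph{matroid} we mean a pair $M=(E,G)$, in which $G$ is the point set of a projective geometry $\PG(n-1,2)$ with $n \geq 1$, and $E \subseteq G$. The number $n$ is the \emph{dimension} of both $G$ and $M$, and $M$ is \emph{full-rank} when $E$ spans $G$. Each nonempty flat $H$ of $G$ gives an \emph{induced restriction} $M|H=(E\cap H,H)$. We call $M$ \emph{triangle-free} if no two-dimensional flat lies in $E$, and \emph{$I_4$-free} if no four-dimensional flat meets $E$ in exactly a basis of that flat. It is \emph{affine} if some hyperplane of $G$ is disjoint from $E$.

The theorem involves three ways of passing from $M=(E,G)$ to a matroid $M'=(E',G')$ in which $G$ is a hyperplane of $G'$. Let $x \in G' \del G$. If $E'=E\cup(x+E)$, then $M'$ is a \emph{doubling} of $M$. The other two operations require a hyperplane $H$ of $G$ that is disjoint from $E$. Given one, $M'$ is a \emph{$0$-expansion} of $M$ if $E'=E$, and a \emph{$1$-expansion} of $M$ if $E'=E\cup(x+H)\cup\{x\}$.

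It also involves one family of examples. Take an $(n+1)$-dimensional geometry $G$, a hyperplane $G_0$ of $G$, a hyperplane $H_0$ of $G_0$, and points $x\in G\del G_0$ and $y\in G_0\del H_0$. The matroid
\[
\SAG(n-1,2)=\big((G_0\del H_0)\,\triangle\,\{x,y,x+y\},\ G\big)
\]
arises from the affine geometry $\AG(n-1,2)$ on replacing one point by a series pair.

\begin{theorem}[{[\ref{nn}], Theorem 1.1}]\label{main_intro}
Let $M$ be a full-rank matroid. Then $M$ is $I_4$-free and triangle-free if and only if one of the following holds:
\begin{itemize}
\item some sequence of $0$-expansions and $1$-expansions turns a $1$-dimensional matroid into $M$, or
\item for some $n\geq 3$, some sequence of doublings turns $\SAG(n-1,2)$ into $M$.
\end{itemize}
\end{theorem}

The \emph{critical number} $\chi(M)$ is the least codimension of a flat disjoint from $E$. Nelson and Nomoto showed that the matroids above have $\chi(M) \leq 2$, which confirmed the first case of a conjecture of Bonamy, Kardo\v{s}, Kelly, Nelson and Postle [\ref{bkknp}].

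The proof in [\ref{nn}] reaches the two outcomes by separate case analyses. The non-affine matroids are grown one dimension at a time from a five-element circuit, and the affine ones are handled through a theorem on an auxiliary class, the $AI_4$-free matroids. Mizell and Oxley ([\ref{mo}], Theorem 1.3) later characterised the affine $I_4$-free matroids by nested sequences of affine flats, using a minimal counterexample. We know of no second proof for the non-affine matroids.

Our proof fixes a largest affine subspace $F$ contained in $E$, and calls a translate of $F$ \emph{mixed} if $E$ contains some but not all of it. The main step is that the sum of two distinct mixed translates is mixed. An affine matroid therefore has at most one mixed translate, which makes it an expansion. A non-affine matroid turns out to have exactly three, and comparing sizes determines $E$ on each of them. In this direction of the theorem, $I_4$-freeness is applied just twice, each time to two points in $F$ and two points outside it. No small dimensions are checked separately, and no outside result is needed.

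Several ingredients come from earlier work of Nelson and Nomoto. They contract a maximum affine geometry in Section 4 of [\ref{nn5}], to bound the size of $I_5$-free affine matroids. There they study the stabilisers of the parts of $E$ in its cosets, test sets that have two points in the geometry, and compare sizes across three cosets; the word `mixed' is also from that paper. The comparison of three stabilisers in our Lemma \ref{sum_mixed} is a variant of a step in the proof of Lemma 4.4 of [\ref{nn}]. What we add is the closure of the mixed translates under addition, and the derivation of the whole classification from it.

\section{Preliminaries}

\subsection*{Vectors and cosets} For a matroid $M=(E,G)$, we regard $G$ as the set of nonzero vectors of a vector space $V$ over $\bF_2$. For $A,B \subseteq V$, let $A+B=\{a+b : a\in A,\ b\in B\}$. A \emph{coset} of a subspace $W$ is any set $v+W$, including $W$ itself, and an \emph{affine subspace} is a coset of some subspace. Because the field is $\bF_2$, if $A,B,C$ are distinct cosets of one subspace, then both $A\cup B$ and $A\cup B\cup C\cup(A+B+C)$ are affine subspaces, of sizes $2|A|$ and $4|A|$.

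In this notation, $M$ is triangle-free exactly when $E+E$ is disjoint from $E$, and is affine exactly when some linear map $V\to\bF_2$ takes the value $1$ on all of $E$. So an affine matroid is triangle-free, and its induced restrictions are affine.

\subsection*{A test for $I_4$-freeness} The \emph{five sums} of vectors $a,b,c,d$ are
\[
a+b+c,\quad a+b+d,\quad a+c+d,\quad b+c+d,\quad a+b+c+d.
\]

\begin{lemma}\label{test}
A triangle-free matroid $(E,G)$ is $I_4$-free if and only if, for all $a,b,c,d\in E$, not necessarily distinct, one of the five sums is in $E$.
\end{lemma}

\begin{proof}
If $a,b,c,d$ are linearly dependent, then, as there is no triangle, two of them are equal or all four add to zero. Either way, three of them add to one of $a,b,c,d$, so the condition holds automatically. If they are independent, then the other points of the flat they span are the five sums and the six pairwise sums, and the latter are not in $E$.
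\end{proof}

\subsection*{The constructions} The next lemma contains the easy direction of Theorem \ref{main_intro}.

\begin{lemma}\label{constructions}\
\begin{enumerate}[(i)]
\item A $0$-expansion or $1$-expansion of an affine $I_4$-free matroid is affine and $I_4$-free.
\item A doubling of an $I_4$-free, triangle-free matroid is $I_4$-free and triangle-free.
\item For $n\geq 3$, the matroid $\SAG(n-1,2)$ is $I_4$-free and triangle-free.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep the notation of the definitions, and use Lemma \ref{test}.

(i) This is clear for $0$-expansions. For a $1$-expansion, let $U=H\cup\{0\}$, and consider its cosets $P=x+U$ and $Q=G\del H$. Then $E\subseteq Q$ and $E'=E\cup P$. So $E'$ avoids the index-$2$ subspace $U\cup(P+Q)$, and $M'$ is affine. Among four elements of $E'$ that are not all in $E$, we can find three in $P$, or one in $P$ and two in $Q$. The sum of these three lies in $P\subseteq E'$.

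(ii) The set $E'$ is the preimage of $E$ under the linear projection onto $V$ with kernel $\{0,x\}$. Both the condition $(E+E)\cap E=\varnothing$ and the condition of Lemma \ref{test} pass to linear preimages.

(iii) Let $S=G_0\del H_0$, which contains the sum of any three of its elements. A triangle has either zero or two points outside $G_0$. Since $S$ contains no triangle and $x+(x+y)=y\notin E$, there is no triangle in $E$. Now take distinct $a,b,c,d\in E$. If two of them are $x$ and $x+y$, then $a+b+c+d\in S\del\{y\}$. Otherwise we may suppose that $a,b,c\in S$, and then $a+b+c\in E$ unless $a+b+c=y$. In that event $a+b+d\in S\del\{y\}$ if $d\in S$, while $a+b+c+d\in\{x,x+y\}$ if $d\notin S$.
\end{proof}

\subsection*{Mixed cosets} The following notation applies whenever $M=(E,G)$ is an $I_4$-free, triangle-free matroid with $E\neq\varnothing$, and all the remaining lemmas concern such a matroid. Choose an affine subspace $F\subseteq E$ of maximum size, and let $W=F+F$ be the subspace of which $F$ is a coset. For each coset $X$ of $W$, put
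\[
X^+=X\cap E \qquad\text{and}\qquad X^-=X\del E,
\]
and call $X$ \emph{mixed} if both sets are nonempty.

\begin{lemma}\label{basic}\
\begin{enumerate}[(i)]
\item If a coset $X$ of $W$ meets $E$, then $X+F$ does not. In particular, $W$ is disjoint from $E$.
\item Every coset of $W$ that meets $E$, other than $F$, is mixed.
\item If $K$ is a subspace of index $2$ in $W$, and $A,B,C$ are distinct cosets of $K$ contained in $E$, then $A+B+C\not\subseteq E$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in X^+$, then $X+F=x+F\subseteq E+E$, which gives (i). If (ii) failed for a coset $X$, or (iii) failed, then $F\cup X$ or $A\cup B\cup C\cup(A+B+C)$, respectively, would be an affine subspace of size $2|F|$ contained in $E$.
\end{proof}

\section{The affine case}

The aim of this section is the following theorem, in which full rank is not assumed.

\begin{theorem}\label{affine_case}
Every affine $I_4$-free matroid arises from a $1$-dimensional matroid by $0$-expansions and $1$-expansions.
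\end{theorem}

The work is done by the next lemma. It does not require $M$ to be affine, and we will use it again in Section \ref{sec_nonaffine}.

\begin{lemma}\label{sum_mixed}
If $X$ and $Y$ are distinct mixed cosets, then $X+Y$ is mixed.
\end{lemma}

\begin{proof}
Suppose otherwise. Since $Y$ meets $E$ and $X+F$ does not, we have $X+Y\neq F$. So $X+Y$ is disjoint from $E$ by Lemma \ref{basic}(ii). Let $Z=X+Y+F$, and note that $X+Z=Y+F$ and $Y+Z=X+F$. From here on we use only the following facts, which are symmetric in $X,Y,Z$:
\begin{itemize}
\item $X,Y,Z$ are distinct cosets of $W$ other than $F$, and their sum is $F$;
\item at least two of them meet $E$; and
\item the sum of any two of them is disjoint from $E$.
\end{itemize}

For $T\in\{X,Y,Z\}$, let $S_T$ be the subspace $\{w\in W : T^++w=T^+\}$. The set $T^-$ is a union of cosets of $S_T$, and is nonempty by Lemma \ref{basic}(ii).

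\begin{claim}\label{one_coset}
$Z^-$ lies in a single coset of $S_X$ or in a single coset of $S_Y$. The same holds with $X,Y,Z$ permuted.
\end{claim}

\begin{subproof}
Let $z,z'\in Z^-$, and suppose that $w=z+z'$ is in neither $S_X$ nor $S_Y$. Then there are $x\in X^+$ and $y\in Y^+$ with $x+w,\,y+w\notin E$. The vectors $f=x+y+z$ and $f+w$ belong to $F$, and the five sums of $x,y,f,f+w$ are
\[
z,\quad z',\quad x+w,\quad y+w,\quad x+y+w.
\]
The last lies in $X+Y$, so none is in $E$, contrary to Lemma \ref{test}. Thus $Z^-+Z^-\subseteq S_X\cup S_Y$.

Now fix $z\in Z^-$. If the claim fails, there are $z',z''\in Z^-$ with $z+z'\in S_Y\del S_X$ and $z+z''\in S_X\del S_Y$. Adding these gives $z'+z''\notin S_X\cup S_Y$, a contradiction.
\end{subproof}

Relabel the cosets so that $Z^-$ is a largest of $X^-,Y^-,Z^-$ and, using \ref{one_coset}, so that it lies in a coset of $S=S_X$. Then
\[
|S|\leq|X^-|\leq|Z^-|\leq|S|.
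\]
Hence $X^-$ and $Z^-$ are both cosets of $S$. It follows that $S_Z=S$, and that $S\neq W$, because $X$ or $Z$ meets $E$. A second use of \ref{one_coset} shows that $Y^-$ also lies in a coset of $S$.

Extend $S$ to a subspace $K$ of index $2$ in $W$. Each of $X,Y,Z$ consists of two cosets of $K$, at least one of which is contained in $E$. The three cosets of $K$ so obtained have their sum inside $X+Y+Z=F\subseteq E$. This contradicts Lemma \ref{basic}(iii).
\end{proof}

\begin{lemma}\label{affine_iff}
$M$ is affine if and only if there is at most one mixed coset.
\end{lemma}

\begin{proof}
A linear map $V \to \bF_2$ that is $1$ on $E$ is $0$ on $W=F+F$. It is therefore $1$ on each mixed coset and $0$ on the sum of any two, so by Lemma \ref{sum_mixed} there cannot be two. Conversely, if there is at most one, then $E\subseteq F\cup X$ for some coset $X\neq W$ of $W$. This union is an affine subspace that avoids $0$, so some linear map is $1$ on it.
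\end{proof}

\begin{proof}[Proof of Theorem \ref{affine_case}]
Let $M=(E,G)$ be affine and $I_4$-free, of dimension at least $2$. By induction, it is enough to show that $M$ is an expansion of $M|G_0$ for some hyperplane $G_0$. If a hyperplane $G_0$ contains $E$, then $M$ is a $0$-expansion of $M|G_0$, so assume that $E$ spans $V$.

There are a subspace $U$ and distinct cosets $P,Q\neq U$ of $U$ such that
\[
P\subseteq E\subseteq P\cup Q.
\]
Indeed, if there is a mixed coset $X$, then it is unique by Lemma \ref{affine_iff}, and we take $(U,P,Q)=(W,F,X)$. If not, then $E=F$ has at least two points, and we split it into two cosets of a subspace of index $2$ in $W$.

Since $E$ spans $V$, we have $V=U\cup P\cup Q\cup(P+Q)$. So $G_0=(U\cup Q)\del\{0\}$ is a hyperplane of $G$, and $H=U\del\{0\}$ is a hyperplane of $G_0$ disjoint from $E$. For $x\in P$ we have $E=(E\cap G_0)\cup(x+H)\cup\{x\}$, so $M$ is a $1$-expansion of $M|G_0$.
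\end{proof}

\section{The non-affine case}\label{sec_nonaffine}

We now turn to the second outcome of Theorem \ref{main_intro}.

\begin{theorem}\label{nonaffine_case}
If a full-rank, $I_4$-free, triangle-free matroid is not affine, then it arises by doublings from $\SAG(n-1,2)$ for some $n\geq 3$.
\end{theorem}

By Lemmas \ref{sum_mixed} and \ref{affine_iff}, such a matroid has three mixed cosets, each the sum of the other two. We first determine $E$ on any such triple.

\begin{lemma}\label{triple}
Let $X,Y,Z$ be mixed cosets with $X+Y=Z$ and $|X^+|\geq|Y^+|\geq|Z^+|$. Then $X^-$, $Y^+$ and $Z^+$ are cosets of one proper subspace $K$ of $W$, and $X^-=Y^++Z^+$.
\end{lemma}

\begin{proof}
The following claim uses only the first of the two inequalities.

\begin{claim}\label{translate}
$X^++y=Z^-$ for every $y\in Y^+$.
\end{claim}

\begin{subproof}
Triangle-freeness gives $X^++y\subseteq Z^-$. For the reverse inclusion, fix $z\in Z^-$ and $f\in F$. Given $x\in X^+$ and $y\in Y^+$, let $w=x+y+z\in W$. The five sums of $x,y,f,f+w$ are
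\[
x+y+f,\quad z+f,\quad y+z,\quad x+z,\quad z.
\]
The last is not in $E$, and the first two lie in $Z+F$, which is disjoint from $E$ by Lemma \ref{basic}(i). So $y+z\in X^+$ or $x+z\in Y^+$, by Lemma \ref{test}. As this holds for every pair $(x,y)$, we have
\[
Y^++z\subseteq X^+ \qquad\text{or}\qquad X^++z\subseteq Y^+.
\]
If the second inclusion holds, then it is an equality because $|X^+|\geq|Y^+|$. So the first holds in any case, and $z\in X^++y$ for every $y\in Y^+$.
\end{subproof}

Let $y\in Y^+$ and $z\in Z^+$. Taking complements within $Z$ in \ref{translate} gives $X^-+y=Z^+$. Applying \ref{translate} to $(Y,Z,X)$ in place of $(X,Y,Z)$ gives $Y^++z=X^-$. Therefore
\[
Y^++y=X^-+y+z=Z^++z.
\]
The left side does not involve $z$ and the right side does not involve $y$, so this set $K \subseteq W$ depends on neither. Taking the union over $y \in Y^+$, we get $K=Y^++Y^+=K+K$. Thus $K$ is a subspace, and it is proper in $W$ since $Y$ is mixed. The displayed equation now gives the lemma.
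\end{proof}

\begin{lemma}\label{three}
If $M$ is not affine, then there are exactly three mixed cosets.
\end{lemma}

\begin{proof}
By Lemma \ref{affine_iff} there are at least two. Let $X$ be one with $|X^+|$ maximum, and let $K=X^-+X^-$. For every other mixed coset $Y$, Lemma \ref{triple} applies to $X$ followed by $Y$ and $X+Y$ in some order, and shows that $X^-$ and $Y^+$ are cosets of the subspace $K$.

Fix such a $Y$, and suppose that there is a mixed coset $Z\notin\{X,Y,X+Y\}$. Then $Y$, $Z$ and $Y+Z$ are mixed and differ from $X$, so each meets $E$ in a coset of $K$. Lemma \ref{triple} for these three gives $|Y^-|=|K|$, so $K$ has index $2$ in $W$. Thus every mixed coset, including $X$, meets $E$ in one of the two cosets of $K$ that it contains.

Take $w\in W\del K$. For distinct mixed cosets $T_1$ and $T_2$, the set $T_1^++T_2^+$ is a coset of $K$ disjoint from $E$, and so $(T_1+T_2)^+=T_1^++T_2^++w$. Using this twice,
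\[
(X+Y+Z)^+=(X^++Y^++w)+Z^++w=X^++Y^++Z^+,
\]
which contradicts Lemma \ref{basic}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonaffine_case}]
Let $X,Y,Z$ be the three mixed cosets, labelled as in Lemma \ref{triple}, and let $K$ be the subspace that lemma provides. Then
\[
E=\big((F\cup X)\del X^-\big)\cup Y^+\cup Z^+,
\]
which is a union of cosets of $K$. If $V_0$ is a complement of $K$ in $V$, it follows that $E=(E\cap V_0)+K$. Adjoining the vectors of a basis of $K$ one at a time, we obtain $M$ by doublings from $M_0=M|(V_0\del\{0\})$.

Identify $V_0$ with $V/K$, and use bars for images in $V/K$, so that $M_0$ has ground set $\overline{E}$. By Lemma \ref{triple}, the images of $Y^+$, $X^-$ and $Z^+$ are single points of the form $x$, $y$ and $x+y$, respectively. Hence
\[
\overline{E}=(\overline{F}\cup\overline{X})\,\triangle\,\{x,y,x+y\}.
\]
The cosets $F,X,Y$ are distinct nonzero elements of $V/W$ with $X+Y\neq F$, so they are independent. They form a basis of $V/W$ because $E$ spans $V$. Put
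\[
H_0=(\overline{W}\cup\overline{F+X})\del\{0\}\qquad\text{and}\qquad G_0=H_0\cup\overline{F}\cup\overline{X}.
\]
Then $G_0$ is a hyperplane of the geometry of $M_0$ that avoids $x$, and $H_0$ is a hyperplane of $G_0$ with $y\in G_0\del H_0=\overline{F}\cup\overline{X}$. So $M_0\cong\SAG(n-1,2)$, where $n=\dim(W/K)+2\geq 3$.
\end{proof}

\section{The main result}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main_intro}]
A $1$-dimensional matroid is affine and $I_4$-free, and affine matroids are triangle-free. So Lemma \ref{constructions} shows that the matroids in both outcomes are $I_4$-free and triangle-free. Conversely, a full-rank, $I_4$-free, triangle-free matroid satisfies the first outcome if it is affine, by Theorem \ref{affine_case}, and the second if it is not, by Theorem \ref{nonaffine_case}.
\end{proof}

The bound on the critical number can also be seen directly from the cosets.

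\begin{corollary}[{[\ref{nn}]}]
Every $I_4$-free, triangle-free matroid $M$ has $\chi(M)\leq 2$.
\end{corollary}

\begin{proof}
We may assume that $M$ is not affine. By Lemma \ref{three}, $E\subseteq F\cup X\cup Y\cup(X+Y)$ for two mixed cosets $X,Y$, and as above $F,X,Y$ are independent in $V/W$. Choose a linear map $V\to\bF_2^2$ that is $(1,0)$ on $F\cup X$ and $(0,1)$ on $Y$. Its kernel has codimension $2$ and is disjoint from $E$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bkknp}
M. Bonamy, F. Kardo\v{s}, T. Kelly, P. Nelson, L. Postle,
The structure of binary matroids with no induced claw or Fano plane restriction,
Advances in Combinatorics 2019:1, 17 pp.

\item\label{mo}
M. Mizell, J. Oxley,
Matroids arising from nested sequences of flats in projective and affine geometries,
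Electron. J. Combin. 31 (2024); arXiv:2307.02423.

\item\label{nn}
P. Nelson, K. Nomoto,
The structure of $I_4$-free and triangle-free binary matroids,
arXiv:2005.00089 (2020).

\item\label{nn5}
P. Nelson, K. Nomoto,
The smallest $I_5$-free and triangle-free binary matroids,
arXiv:2011.00151 (2020).

\end{list}

\end{document}
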